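\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Kato manifolds with biholomorphic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

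\begin{document}

\begin{abstract}
Let $X$ be a Kato surface, or a Kato manifold of any dimension whose germ is superattracting. We prove that an arbitrarily small neighbourhood of the pseudoconcave end of its universal cover, without the group action, determines $X$ up to finite unramified covers if and only if none of these covers carries a nonzero holomorphic vector field. Under this condition, the universal cover determines $X$ up to finite covers. For surfaces, the converse also holds.

As an application, a generalized H\'enon map is determined, up to iteration and polynomial conjugacy, by the local analytic type of its sequence of base points, provided that the ratio of its Jacobian to its degree is not a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

How much of a compact complex manifold can be read from its universal cover, once the deck group has been forgotten? Call two compact complex manifolds \emph{commensurable} if they have a common finite unramified cover. The best one can hope to recover is the commensurability class. For manifolds with ample canonical bundle, theorems of Nadel~\cite{Nad} and Frankel~\cite{Fra} show that one does recover it, unless the universal cover has a symmetric factor. We prove a rigidity theorem of this kind for a class of non-K\"ahler manifolds. It needs much less than the universal cover: the germ of one of its ends is enough.

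The manifolds in question were introduced by Kato~\cite{Kato}. They are built from a modification $\pi\colon\wh B\to B$ of a ball of $\C^n$ over its centre and an embedding $\sigma$ of the ball in $\wh B$. They contain a global spherical shell and their fundamental group is $\Z$. Their universal cover has two ends, one of which is pseudoconcave and is obtained by modifying the ball infinitely many times. In dimension two, the global spherical shell conjecture says that all minimal surfaces of class $\mathrm{VII}$ with $b_2>0$ arise in this way. A proof has recently been given by OpenAI~\cite{OAI}, see also Li~\cite{Li}. We do not use it, but it means that our results on surfaces cover this whole class.

Kato surfaces are classified through the contracting germ $f=\pi\circ\sigma$. Dloussky~\cite{Dlo} determined which germs give the same surface. Favre~\cite{Fav} found normal forms for them, from which Oeljeklaus and Toma~\cite{OT} built moduli spaces. The germ at infinity of a generalized H\'enon map $F$ is of this type, and Bacher~\cite{Bac} showed that the resulting surface $S_F$ determines $F$ up to polynomial conjugacy. His theorem is our starting point. All these results concern isomorphisms of compact surfaces, so that the deck group is part of the data. Non-equivariant questions have been studied for the escaping sets of H\'enon maps by Bonnot--Radu--Tanase~\cite{BRT}, Pal~\cite{Pal} and Bera--Verma~\cite{BV}, using an explicit global description of these sets. In higher dimension, the classification problem has been considered in the toric case by Istrati, Otiman, Pontecorvo and Ruggiero~\cite{IOPR}.

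We say that a Kato manifold is \emph{superattracting} if $df(0)$ is nilpotent. No condition is imposed on the modification $\pi$, which need not be projective. Precise definitions are in Section~\ref{secKato}.

\begin{thm}\label{main}
Let $X$ be a Kato surface, or a superattracting Kato manifold of dimension $n\geq2$. Let $Y$ be its universal cover. The following are equivalent.
\begin{enumerate}
\item No finite unramified cover of $X$ carries a nonzero holomorphic vector field.
\item If a compact complex manifold $X'$ has an infinite cyclic cover with an end biholomorphic to the pseudoconcave end of $Y$, then $X'$ is commensurable with $X$.
\end{enumerate}
They imply the next property, and they are equivalent to it for Kato surfaces.
\begin{enumerate}
\item[(3)] Every compact complex manifold whose universal cover is biholomorphic to $Y$ is commensurable with $X$.
\end{enumerate}
\end{thm}

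In the superattracting case, we also describe the manifolds having the same end as $X$ when (1) fails (Proposition~\ref{twists}). Two questions are left open in dimension $n\geq3$: the case where $df(0)$ has a nonzero eigenvalue, and the implication $(3)\Rightarrow(1)$.

Let $F$ be a generalized H\'enon map. The base points of the maps $F^{-k}$, $k\geq1$, form an infinite sequence of infinitely near points over the attracting fixed point $I^-\in\mathbb{P}^2$ of $F$. Together with Bacher's theorem, Theorem~\ref{main} shows that this sequence remembers the dynamics.

\begin{cor}\label{corHenon}
Let $F$ and $F'$ be generalized H\'enon maps, and assume that $\Jac F/\deg F$ is not a root of unity. If a germ of biholomorphism at $I^-$ sends the sequence of base points attached to $F$ to the one attached to $F'$, then $F^a$ and $F'^b$ are polynomially conjugate for some $a,b\geq1$.
\end{cor}

Here is an outline of the proof. Both deck groups embed in the group $\A$ of germs of automorphisms of the end, so the task is to understand this group. In the superattracting case it is infinite dimensional. It acts on the exceptional divisors of the infinite tower of modifications. In dimension $n\geq3$ these divisors need not be compact, so we compare them through orders of vanishing instead of a dual graph. We find that every element of $\A$ acts as a shift, up to an error bounded independently of the element. It follows that a subgroup of finite index of $\A$ is generated by the deck transformation $\gamma$ and a connected group $H^\circ$ of germs at the origin of $\C^n$. A power of any other deck transformation is thus conjugate to $\gamma^cx$ with $x\in H^\circ$. Whether this is conjugate to $\gamma^c$ is a twisted conjugacy problem in a group of finite jets, and vector fields are exactly the obstruction. The surfaces which are not superattracting need a different argument, based on the divergence of a formal invariant curve.

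Section~\ref{secKato} introduces the end and the group $\A$. The group $H^\circ$ is studied in Section~\ref{secsym}, and the finite index statement is proved in Section~\ref{secaut}. Section~\ref{seccomm} treats superattracting manifolds. Section~\ref{secsurf} completes the case of surfaces and proves Corollary~\ref{corHenon}.

\subsection*{Notations}
Manifolds and covers are connected. We write $B$ for the unit ball of $\C^n$, $\mathcal{O}$ for the ring of holomorphic germs at $0$, $\m$ for its maximal ideal and $\Theta$ for the module of germs of vector fields. The order of vanishing at $0$ is $\ord$, and the order along a hypersurface $E$ is $\ord_E$.

\section{Kato manifolds}\label{secKato}

We first recall the construction, for which we refer to~\cite{Kato,Dlo} and~\cite[Section~2]{IOPR}.

\begin{defn}
A \emph{Kato datum} $(\pi,\sigma)$ consists of a proper modification $\pi\colon\wh B\to B$ and a holomorphic embedding $\sigma\colon\overline B\to\wh B$ with $\pi(\sigma(0))=0$. We require that $\wh B$ is smooth and that $\pi$ is an isomorphism over $B\setminus\{0\}$, but not over $B$. The \emph{germ} of the datum is $f=\pi\circ\sigma$. The \emph{Kato manifold} $X$ is obtained from $\wh B\setminus\sigma(B)$ by gluing its two boundary spheres with $\sigma\circ\pi$. A \emph{Kato surface} is a minimal Kato manifold of dimension two.
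\end{defn}

Shrinking the ball does not change $X$. By the Schwarz lemma, $|f(z)|\leq\theta|z|$ for some $\theta<1$. The map $f$ is injective outside $f^{-1}(0)$. The fibre $\pi^{-1}(0)$ is the zero set of the Jacobian of $\pi$, hence a hypersurface. We denote by $r$ the number of its irreducible components.

Set $B_0=B$ and $\sigma_0=\id$. Define $B_{k+1}$ by replacing $\sigma_k(B)\subset B_k$ with a copy of $\wh B$, and let $\sigma_{k+1}$ be the map $\sigma$ with values in this copy. Put $p_k=\sigma_k(0)$ and let $\Pi_k\colon B_k\to B$ be the projection, so that $\Pi_k\circ\sigma_k=f^k$. Consider the increasing union
\[U=\bigcup_{k\geq0}\left(B_k\setminus\{p_k\}\right),\]
with its projection $\rho\colon U\to B$. The part $U_k$ of $U$ lying over $\sigma_k(B)$ is a copy of $U$. This gives a biholomorphism $\gamma\colon U\to U_1$ with $\rho\circ\gamma=f\circ\rho$ and $U_k=\gamma^k(U)$. The universal cover of $X$ is the direct limit $Y=\bigcup_k\gamma^{-k}(U)$, and $X=Y/\langle\gamma\rangle$. The finite covers of $X$ are the manifolds $Y/\langle\gamma^k\rangle$, with data $(\Pi_k,\sigma_k)$.

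For $k\in\Z$, write $U_k=\gamma^k(U)$, $\rho_k=\rho\circ\gamma^{-k}\colon U_k\to B$ and $D_k=\rho_k^{-1}(0)$. Then $\rho_j=f^{k-j}\circ\rho_k$ on $U_k$ for $j\leq k$. The $U_k$ form a basis of neighbourhoods of one of the two ends of $Y$. This is the pseudoconcave end, which we simply call \emph{the end}. We will use the two following facts.
\begin{enumerate}
\item[(a)] Every holomorphic function on $\rho_k^{-1}(\eps B)$ is the pull-back of a function on $\eps B$. This is Hartogs' theorem, as $\rho_k$ is an isomorphism over $B\setminus\{0\}$.
\item[(b)] The sets $\rho_k^{-1}(\eps B)$ are neighbourhoods of the end. By compactness, every open neighbourhood of the end which contains $D_k$ contains one of them.
\end{enumerate}

Let $\E$ be the set of irreducible components of the hypersurface $D_0$. The \emph{level} $\ell(E)$ of $E\in\E$ is the integer $k$ such that $E$ is created by $B_{k+1}\to B_k$. Each level has $r$ elements, and for $k\geq0$ the components of $D_k$ are those of level at least $k$. Every $E$ defines a valuation $v_E(g)=\ord_E(g\circ\rho)$ on $\mathcal{O}$. We denote by $H$ the group of germs of automorphisms of $(\C^n,0)$ which permute these valuations.

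\begin{defn}
Two ends of complex manifolds are \emph{biholomorphic} if there is a biholomorphism $h$ between neighbourhoods of these ends, such that $y$ tends to the first one if and only if $h(y)$ tends to the second one. We denote by $\A$ the group of germs of such maps from the end of $Y$ to itself.
\end{defn}

Suppose that $h\in\A$ is defined on $U_k$ and maps it into $U_j$. Given $j$, this holds for $k$ large. By (a), and since $\rho_j$ and $\rho_k$ tend to $0$ at the end, there is a holomorphic map $\Phi\colon B\to\C^n$ with
\begin{equation}\label{Phi}
\rho_j\circ h=\Phi\circ\rho_k,\qquad\Phi(0)=0.
\end{equation}
In particular $h(D_k)\subset D_j$. Applying this to $h$ and $h^{-1}$, we see that $h$ maps every $E$ of large level onto an element of $\E$, and induces a bijection between cofinite subsets of $\E$. As usual for such bijections, the number
\[\ind h=\#\left(\E\setminus h(\E')\right)-\#\left(\E\setminus\E'\right)\]
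does not depend on the cofinite set $\E'$ on which $h$ is considered, and $\ind\colon\A\to\Z$ is a homomorphism. We have $\ind\gamma=r$.

\begin{lem}\label{descent}
Suppose that $h\in\A$ has a representative which is defined near $D_j$ and satisfies $h(D_j)=D_j$. Then $\rho_j\circ h=\varphi\circ\rho_j$ for a unique $\varphi\in H$, and $\varphi$ determines $h$.
\end{lem}

\begin{proof}
By (b) and (a), $\rho_j\circ h=\varphi\circ\rho_j$ on some $\rho_j^{-1}(\eps B)$, with $\varphi(0)=0$. The same applies to $h^{-1}$, so $\varphi$ is invertible. It lies in $H$ because $h$ permutes the components of $D_j$. It determines $h$ because $\rho_j$ is injective outside $D_j$.
\end{proof}

\begin{lem}\label{ends}
A biholomorphism between the universal covers of two Kato manifolds sends the pseudoconcave end to the pseudoconcave end.
\end{lem}

\begin{proof}
Otherwise, some $Y\setminus\overline{U_k}$ carries a nonzero holomorphic function $g$ tending to $0$ at the other end. For $j$ very negative, $g$ is defined on $\{|\rho_j|>1/2\}$. It extends to $U_j$ by Hartogs' theorem, and the extension equals $g$ on the connected set $U_j\setminus\overline{U_k}$. The spheres $\{|\rho_j|=3/4\}$ tend to the other end as $j\to-\infty$. The maximum principle in the ball then gives $g=0$.
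\end{proof}

\section{Symmetries of the tower of modifications}\label{secsym}

Properties (1), (2) and (3) are unchanged when $X$ is replaced by a finite cover. In Sections~\ref{secsym} to~\ref{seccomm}, where $X$ is superattracting, we may therefore \emph{assume that $df(0)=0$}.

Our aim here is to reduce the study of $H$ to a finite dimensional group. We begin with vector fields. Put
\[\h=\left\{\xi\in\Theta~;~v_E(\xi g)\geq v_E(g)\text{ for all }g\in\mathcal{O}\text{ and }E\in\E\right\}.\]
Taking coordinates for $g$, we see that the elements of $\h$ vanish at $0$.

\begin{lem}\label{tangent}
A germ $\xi\in\Theta$ belongs to $\h$ if and only if the meromorphic vector field $\rho^*\xi$ is holomorphic and tangent to every $E\in\E$. In that case, $f^*\xi$ is holomorphic and belongs to $\h$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Let $\xi\in\h$, and let $u$ be an equation of $E$ at a general point. Write $\rho^*\xi=u^{-d}\eta$, where $\eta$ is holomorphic and does not vanish identically on $E$. There is nothing to prove if $d<0$, so let $d\geq0$. If $\eta$ were not tangent to $E$, we would have $v_E(\xi g)=v_E(g)-d-1$ for $g\in\m\setminus\{0\}$. So $\eta$ is tangent to $E$.

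Take $k>\ell(E)$. By Hironaka's Chow lemma~\cite{Hir}, $\Pi_k$ is dominated near $0$ by the blow-up of an ideal $(g_0,\dots,g_s)$. We may assume that $v_E(g_0)$ is minimal. The strict transform of $E$ lies in $\{0\}\times\mathbb{P}^s$, so the ratios $g_i/g_0$ define a generically injective map on $E$. One of them, say $R$, is therefore not annihilated by $\eta|_E$, and $v_E(\xi R)=-d$. On the other hand, $\xi R=(g_0\,\xi g_i-g_i\,\xi g_0)/g_0^2$ gives $v_E(\xi R)\geq0$. Hence $d=0$.

Finally, $f^*\xi$ is the expression of $\rho^*\xi|_{U_1}$ in the coordinates $\rho_1$. It extends to the origin by Hartogs' theorem, and lies in $\h$ by the first part.
\end{proof}

\begin{lem}\label{decay}
There is $N\geq2$ such that $\m^N\Theta\subset\h$ and $\ord f^*\xi>\ord\xi$ for every nonzero $\xi\in\m^N\Theta$. For such $\xi$ and $k$ large, $(f^k)^*\xi$ is holomorphic on $B$, and $\sup_B|(f^k)^*\xi|=O(2^{-k})$. This is uniform for $\xi$ bounded on a fixed neighbourhood of $0$.
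\end{lem}

\begin{proof}
Take $N$ larger than $\ord\Jac f$ and than the orders of $\Jac\pi$ along the components of $\pi^{-1}(0)$. Let $\xi\in\m^N\Theta$ be nonzero. By Cramer's rule, $\pi^*\xi$ is holomorphic and vanishes on $\pi^{-1}(0)$, and
\[\ord f^*\xi\geq2\ord\xi-\ord\Jac f>\ord\xi.\]
By induction, $\rho^*\xi$ vanishes on every $E$, so $\xi\in\h$.

Suppose that $\xi$ is bounded on $\eps B$ and that $\theta^k<\eps$. Then $(f^k)^*\xi=\sigma_k^*\Pi_k^*\xi$ is bounded on $B$, and depends continuously on $\xi$ by the closed graph theorem. Apply this with $k=1$ and $\eps=\theta'\in(\theta,1)$. With the Schwarz lemma, we get
\[\sup_B|f^*\xi|\leq C\sup_{\theta'B}|\xi|\leq C\,\theta'^{\,\ord\xi}\sup_B|\xi|.\]
Since $\ord(f^k)^*\xi\geq N+k$, the estimate follows.
\end{proof}

Fix such an $N$. Let $H_N$ be the group of germs equal to the identity modulo $\m^N$. The group of jets $\Aut(\C^n,0)/H_N$ is a linear algebraic group. By a \emph{path in $\h$}, we mean a piecewise continuous family $(\xi_t)_{t\in[0,1]}$ of elements of $\h$, bounded on a common ball. Its flow preserves the ideals $\{v_E\geq k\}$, which contain $\m^k$. So it fixes every $v_E$.

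\begin{lem}\label{algebraic}
The group $H$ contains $H_N$, and $H/H_N$ is Zariski closed in the group of jets. Let $G$ be its identity component and $H^\circ\subset H$ the preimage of $G$. Then $H^\circ$ has finite index in $H$ and consists of the time-one maps of paths in $\h$. The Lie algebra of $G$ is $\g=\h/\m^N\Theta$.
\end{lem}

\begin{proof}
For $\varphi\in H_N$, the isotopy $\id+t(\varphi-\id)$ is the flow of a path in $\m^N\Theta$. So $H_N$ fixes every $v_E$, and we may represent jets by polynomial maps.

A germ sends $v_E$ to $v_{E'}$ if and only if, for all $k$, it matches the subspaces $\{v_E\geq k\}$ and $\{v_{E'}\geq k\}$ of $\mathcal{O}/\m^k$. This is a Zariski closed condition. It forces $v_E(\m)=v_{E'}(\m)$, where $v_E(\m)=\min_iv_E(z_i)$. As $v_{E'}(\m)\geq2^{\ell(E')}$, only finitely many $E'$ are possible for a given $E$. Hence $H/H_N$ is closed. Moreover, the stabilizer of each $v_E$ is closed and of finite index in it, so it contains $G$.

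Join $\id$ to $\varphi\in H^\circ$ by the polynomial representatives of a smooth path in $G$, followed by a segment. This isotopy preserves the ideals $\{v_E\geq k\}$, so it is the flow of a path in $\h$. The converse and the last assertion are then clear.
\end{proof}

Let $\varphi\in H^\circ$ be the time-one map of a path $(\xi_t)$, and let $\alpha(\varphi)\in H^\circ$ be the time-one map of $(f^*\xi_t)$. Then $f\circ\alpha(\varphi)=\varphi\circ f$. This equation determines $\alpha(\varphi)$, because $f$ is generically injective. So $\alpha$ is an endomorphism of $H^\circ$. It maps $H_N$ into itself, and induces a holomorphic endomorphism of $G$ with differential $f^*$.

By Lemma~\ref{tangent} and the properness of $\Pi_k$, the flow of $(\xi_t)$ lifts to $B_k$, over a neighbourhood of $0$ independent of $k$. The lift fixes $p_k$, where it is the flow of $((f^k)^*\xi_t)$. Hence $\varphi$ lifts to an element of $\A$ which preserves every $E\in\E$. From now on, we view $H^\circ$ as a subgroup of $\A$. In $\A$, we have
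\begin{equation}\label{comm}
\varphi\gamma=\gamma\alpha(\varphi),\qquad\varphi^{-1}(\gamma^cx)\varphi=\gamma^c\,\alpha^c(\varphi)^{-1}x\varphi,\qquad\varphi,x\in H^\circ,\ c\geq1.
\end{equation}

The next lemma is a finite determinacy statement. For surfaces, statements of this kind underlie Favre's normal forms~\cite{Fav}.

\begin{lem}\label{determinacy}
If $e\in H_N$ and $c\geq1$, then $\gamma^ce$ is conjugate to $\gamma^c$ by an element of $H_N$.
\end{lem}

\begin{proof}
Put $\beta=\alpha^c$. The germ $e$ is the time-one map of a path in $\m^N\Theta$. By Lemma~\ref{decay} and the Schwarz lemma, $|\beta^k(e)(z)-z|\leq C2^{-k}|z|$ on $\frac12B$ for $k$ large. So $\varphi_k=\beta^k(e)\circ\dots\circ\beta(e)\circ e$ converges near $0$ to some $\varphi\in H_N$. Passing to the limit in $\varphi_k\circ f^c=f^c\circ\varphi_{k+1}\circ e^{-1}$, we get $\beta(\varphi)=\varphi e^{-1}$. Thus $\beta(\varphi)^{-1}\varphi=e$, and we apply~\eqref{comm}.
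\end{proof}

\begin{lem}\label{fields}
The manifold $Y/\langle\gamma^c\rangle$ carries a nonzero holomorphic vector field if and only if $1$ is an eigenvalue of $(f^c)^*$ on $\g$.
\end{lem}

\begin{proof}
Let $\xi\in\h\setminus\m^N\Theta$ be such that $\eta=(f^c)^*\xi-\xi\in\m^N\Theta$. By Lemma~\ref{decay}, the series $\xi+\sum_{k\geq0}(f^{kc})^*\eta$ converges to a nonzero element of $\h$ fixed by $(f^c)^*$. Its lift is a $\gamma^c$-invariant holomorphic field near the end, and extends to $Y$ by invariance.

Conversely, let $\Xi\neq0$ be a $\gamma^c$-invariant field on $Y$. By compactness of $Y/\langle\gamma^c\rangle$, its flow at small times belongs to $\A$ and maps $U_1$ into $U_0$. By~\eqref{Phi}, it maps $D_1$ into $D_0$. So $\Xi$ is tangent to the divisors of positive level, hence to all of them by invariance. By Hartogs' theorem, $\Xi=\rho^*\xi$ on $U$ for some $\xi\in\Theta$. Then $\xi\in\h$ and $(f^c)^*\xi=\xi$. By Lemma~\ref{decay}, $\xi\notin\m^N\Theta$.
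\end{proof}

\section{The automorphisms of the end}\label{secaut}

By~\eqref{comm}, the subgroups $\gamma^jH^\circ\gamma^{-j}$ of $\A$ increase with $j$. Their union $L$ is normalized by $\gamma$. This section is devoted to the main step of the proof.

\begin{prop}\label{finiteindex}
The subgroup $\langle\gamma\rangle L$ has finite index in $\A$.
\end{prop}

We first show that orders of vanishing detect which of two distant divisors is the deeper one.

\begin{lem}\label{growth}
There is an integer $\kappa\geq1$ with the following property. If $k\leq\ell(E)$ and $\ell(E')\geq\ell(E)+\kappa$, then
\[\ord_{E'}(g\circ\rho_k)>\ord_E(g\circ\rho_k)\qquad\text{for all }g\in\m\setminus\{0\}.\]
\end{lem}

\begin{proof}
Replacing $g$ with $g\circ f^{\ell(E)-k}$, we may assume $k=\ell(E)$. By Izumi's inequality~\cite{Izu}, there is a constant $C$, independent of $g$, such that $g\circ\pi$ has order at most $C\ord g$ along each component of $\pi^{-1}(0)$. So $\ord_E(g\circ\rho_k)\leq C\ord g$. On the other hand,
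\[\ord_{E'}(g\circ\rho_k)\geq\ord\left(g\circ f^{\ell(E')-k}\right)\geq2^\kappa\ord g.\]
It is enough to take $2^\kappa>C$.
\end{proof}

Let $K\subset\A$ be the kernel of $\ind$. It contains $L$. The point of the next lemma is that the bound does not depend on $h$.

\begin{lem}\label{displacement}
If $h\in K$, then $|\ell(h(E))-\ell(E)|<2\kappa$ for all but finitely many $E\in\E$.
\end{lem}

\begin{proof}
Write $\rho\circ h=\Phi\circ\rho_k$ as in~\eqref{Phi}. The components $\Phi_i$ are nonzero elements of $\m$. For $E$ of large level,
\[v_{h(E)}(\m)=\min_i\ord_E(\Phi_i\circ\rho_k).\]
Let $\E'$ be the set of divisors of level at least $\ell(E)+\kappa$, and let $E'\in\E'$. Lemma~\ref{growth}, applied to the $\Phi_i$, gives $v_{h(E')}(\m)>v_{h(E)}(\m)$. If we had $\ell(h(E))\geq\ell(h(E'))+\kappa$, the same lemma, applied to the coordinates, would give the opposite inequality. Hence $h(\E')$ contains no divisor of level at most $\ell(h(E))-\kappa$. Since $\ind h=0$,
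\[r\left(\ell(h(E))-\kappa+1\right)\leq\#\left(\E\setminus h(\E')\right)=\#\left(\E\setminus\E'\right)=r\left(\ell(E)+\kappa\right).\]
So $\ell(h(E))<\ell(E)+2\kappa$. We conclude by applying this to $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finiteindex}]
Since $\ind\gamma\neq0$, the subgroup $\langle\gamma\rangle K$ has finite index in $\A$. Put $R=4\kappa r$. We will prove that
\begin{equation}\label{bound}
[\Gamma:\Gamma\cap L]\leq2^R\,[H:H^\circ]
\end{equation}
for every finitely generated subgroup $\Gamma\subset K$. The same bound then holds for $[K:L]$, and the proposition follows.

Choose representatives of the generators of $\Gamma$, and let $\Lambda$ be the free group on them. Take $k$ such that these maps and their inverses are defined on $U_k$, and send each divisor of level at least $k$ onto an element of $\E$. We say that a word \emph{can be applied} to $E$ if $E$ and its successive images under the letters all have level at least $k$.

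There are finitely many words of length at most $R$. By Lemma~\ref{displacement}, there is $l$ such that each of them can be applied to any $E$ with $\ell(E)\geq l$, and changes its level by less than $2\kappa$. For such $E$, let $O_i$ be the set of its images under words of length at most $i$. The sets $O_0\subset\dots\subset O_R$ have fewer than $R$ elements. So $O_i=O_{i+1}$ for some $i<R$, and $O_i$ is stable under all the letters. Therefore \emph{every} word can be applied to $E$, and changes its level by less than $2\kappa$.

Let $j=l+2\kappa$, and let $\E_j$ be the set of components of $D_j$. The image of $\E_j$ under any element of $\Lambda$ contains all divisors of level at least $j+2\kappa$, and none of level at most $j-2\kappa$. So the stabilizer $\Lambda_j$ of $\E_j$ has index at most $2^R$ in $\Lambda$. An element of $\Lambda_j$ gives a biholomorphism defined near $D_j$ and near the end, which maps $D_j$ onto itself. Lemma~\ref{descent} yields a homomorphism $\Lambda_j\to H$. If the image $\varphi$ of a word lies in $H^\circ$, then this word represents $\gamma^j\varphi\gamma^{-j}\in L$. This proves~\eqref{bound}.
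\end{proof}

\section{Commensurability}\label{seccomm}

We now prove Theorem~\ref{main} in the superattracting case, except for the implication $(3)\Rightarrow(1)$ for surfaces.

For $c\geq1$ and $x\in H^\circ$, the pair $(\Pi_c,\sigma_c\circ x)$ is a Kato datum over a small ball $\eps B$, with germ $f^c\circ x$. Denote its Kato manifold by $X_{c,x}$. The elements of $H^\circ$ lift to $B_c$, fix $p_c$, and act there by elements of $H^\circ$. By induction, the tower of the new datum consists of the manifolds $\Pi_{ck}^{-1}(\eps B)$, with the same points $p_{ck}$. So the pair $(U,\gamma)$ attached to $X_{c,x}$ is $(\rho^{-1}(\eps B),\gamma^cx)$. In particular, the universal covers of $X_{c,x}$ and $X$ have the same end. There are no other examples.

\begin{prop}\label{twists}
Let $X'$ be a compact complex manifold having an infinite cyclic cover $Y'$ with an end biholomorphic to the end of $Y$. Then a finite cover of $X'$ is biholomorphic to some $X_{c,x}$. If $\gamma^cx$ is conjugate to $\gamma^c$ in $\A$, then $X_{c,x}\simeq Y/\langle\gamma^c\rangle$.
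\end{prop}

\begin{proof}
The manifold $Y'$ has two ends. A generator $\gamma'$ of the deck group fixes them, and each of its orbits goes from one to the other. It thus defines an element of $\A$. By Proposition~\ref{finiteindex}, there is $a\neq0$ such that $\gamma'^a$ is conjugate in $\A$ to $\gamma^cx$, with $c\geq0$ and $x\in H^\circ$. If $c$ were zero, $\gamma'^a$ would preserve the divisors of large level. Some of its full orbits would then stay in an arbitrarily small neighbourhood of one end. So $c\geq1$.

Let $Y''$ be the universal cover of $X_{c,x}$, with deck transformation $\delta=\gamma^cx$. We have a biholomorphism $\psi$ from its end to an end of $Y'$ with $\psi\delta=\gamma'^a\psi$. All forward orbits of $\delta$ tend to the first end, and hence all those of $\gamma'^a$ tend to the second. The formula $\psi=\gamma'^{-ak}\psi\delta^k$, for $k$ large, extends $\psi$ to $Y''$. The inverse extends in the same way. So $X_{c,x}\simeq Y'/\langle\gamma'^a\rangle$. The same extension argument gives the last assertion.
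\end{proof}

Given a holomorphic endomorphism $\beta$ of $G$, call \emph{$\beta$-classes} the orbits of the action $x\mapsto\beta(\varphi)^{-1}x\varphi$ of $G$ on itself. Taking $\varphi=x^{-1}$, we see that $x$ and $\beta(x)$ are always in the same class. We need a variant of the Lang--Steinberg theorem~\cite{Ste}.

\begin{lem}\label{Lang}
If $1$ is not an eigenvalue of $d\beta$, there is only one $\beta$-class. Otherwise, every $\beta$-class has measure zero.
\end{lem}

\begin{proof}
Suppose that $1$ is not an eigenvalue. For $k$ large, $d\beta$ restricts to an automorphism of the Lie algebra of $G'=\beta^k(G)$, and every class meets $G'$. A complex Lie algebra which has an automorphism without nonzero fixed vector is solvable~\cite{Jac}. Passing to the universal cover of $G'$, we are reduced to a simply connected solvable group. Its abelianization is a vector space, on which $\id-\beta$ is bijective. So every class meets the derived subgroup. This subgroup is connected and simply connected, and we conclude by induction on the dimension.

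If the class of $x$ has positive measure, the orbit map is a submersion. This means that $1$ is not an eigenvalue of the differential of $\beta_x\colon\varphi\mapsto x^{-1}\beta(\varphi)x$. By the first part applied to $\beta_x$, the class of $x$ is all of $G$. So the class of the identity has positive measure, and $1$ is not an eigenvalue of $d\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the superattracting case]
$(1)\Rightarrow(2)$. Let $c\geq1$ and $x\in H^\circ$. By Lemmas~\ref{fields} and~\ref{Lang}, $G$ is a single $\alpha^c$-class. By~\eqref{comm}, $\gamma^cx$ is conjugate to $\gamma^ce$ for some $e\in H_N$, and hence to $\gamma^c$ by Lemma~\ref{determinacy}. Proposition~\ref{twists} gives (2).

$(2)\Rightarrow(3)$. This holds for any Kato manifold. If $Y$ is the universal cover of $X'$, then $\pi_1(X')$ has two ends. So it has an infinite cyclic subgroup of finite index, and (2) applies to the corresponding finite cover of $X'$.

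$(2)\Rightarrow(1)$. Suppose that (1) fails. By Lemma~\ref{fields}, we can choose $c$ such that the differential of $\beta=\alpha^c$ on $\g$ has the eigenvalue $1$, and has no other root of unity as an eigenvalue. We show that $X_{c,x}$ is not commensurable with $X$ for some $x\in H^\circ$.

For $a\geq1$, we have
\[(\gamma^cx)^a=\gamma^{ca}M_a(x),\qquad M_a(x)=\beta^{a-1}(x)\cdots\beta(x)x.\]
Assume that $X_{c,x}$ is commensurable with $X$. By Lemma~\ref{ends}, some $(\gamma^cx)^a$ is conjugate in $\A$ to a power of $\gamma$. Comparing indices, we get $\psi\in\A$ with
\[\gamma^{ca}M_a(x)=\psi^{-1}\gamma^{ca}\psi.\]
By Proposition~\ref{finiteindex}, $L$ has countable index in $\A$. So we can write $\psi=\psi_0\varphi\gamma^{-caj}$, where $\varphi\in H^\circ$, $j\geq0$, and $\psi_0$ belongs to a fixed countable set. Then
\[\gamma^{ca}\beta^{aj}\left(M_a(x)\right)=\varphi^{-1}\left(\psi_0^{-1}\gamma^{ca}\psi_0\right)\varphi.\]
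By~\eqref{comm}, the triple $(a,j,\psi_0)$ determines the $\beta^a$-class in $G$ of $\beta^{aj}(M_a(x))$, and hence that of $M_a(x)$. This class has measure zero by Lemma~\ref{Lang}.

The holomorphic map $M_a\colon G\to G$ has differential $\id+d\beta+\dots+d\beta^{a-1}$ at the identity, which is invertible by the choice of $c$. As $G$ is connected, the preimage by $M_a$ of a set of measure zero has measure zero. So the jet of $x$ lies in a fixed countable union of sets of measure zero. Any $x$ with jet outside this union contradicts (2).
\end{proof}

\section{Kato surfaces and H\'enon maps}\label{secsurf}

A Kato surface which is not superattracting is an Enoki surface. By~\cite{DK,Fav}, its germ can be taken to be
\[f(z,w)=\left(tz,z^rw+P(z)\right),\qquad0<|t|<1,\quad P(z)=\sum_{k=1}^rP_kz^k.\]
There is a unique formal series $\wh w=\sum_{k\geq1}c_kz^k$ with $\wh w(tz)=z^r\wh w(z)+P(z)$. The formal curve $\wh C=\{w=\wh w(z)\}$ is $f$-invariant. The tower is obtained by blowing up its successive infinitely near points, so $\E$ is a half-infinite chain of compact curves.

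We have $c_k=t^{-k}P_k$ for $k\leq r$ and $c_k=t^{-k}c_{k-r}$ for $k>r$. Thus $\wh w$ diverges if $P\neq0$. In that case no nonzero convergent series vanishes on $\wh C$, because the formal branches of an analytic curve are convergent.

\begin{prop}\label{Enoki}
If $P\neq0$, then $\langle\gamma\rangle$ has finite index in $\A$.
\end{prop}

\begin{proof}
An element of $\A$ acts on the curves of large level by a translation of the chain. If this translation is trivial, Lemma~\ref{descent} shows that the element is induced at some level by a germ $\varphi$ preserving $\wh C$. It is therefore enough to prove that such germs form a finite group and commute with $f$.

A germ $\varphi$ preserving $\wh C$ lifts to the tower. This gives germs $\varphi_k=(Z_k,W_k)$ preserving $\wh C$, with $\varphi_0=\varphi$ and $f\circ\varphi_{k+1}=\varphi_k\circ f$. Let $A_k(z)$ and $J_k(z)$ be the formal series obtained by restricting $Z_k$ and $\Jac\varphi_k$ to $\wh C$. Then $\varphi_k(z,\wh w(z))=(A_k,\wh w\circ A_k)$, so $A_k$ determines $\varphi_k$. Since $\Jac f^k$ is a constant multiple of $z^{rk}$, the relation $f^k\circ\varphi_k=\varphi\circ f^k$ gives
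\begin{equation}\label{AJ}
A_k(z)=t^{-k}A_0(t^kz),\qquad J_k(z)=J_0(t^kz)\left(\frac{z}{A_k(z)}\right)^{rk}.
\end{equation}

We claim that $A_0'(0)=1$ implies $\varphi=\id$. Otherwise, $A_0=z+az^{p+1}+\cdots$ with $a\neq0$ and $p\geq1$. Take a bidisc $\Delta=\{|z|<\delta,\ |w|<1\}$ with $f(\overline\Delta)\subset\Delta$. The formula for $f$ shows that $f^k/(t^kz)$ tends to $(1,c_1)$ uniformly near $\overline\Delta$. Since $Z_k=t^{-k}Z_0\circ f^k$, we get $Z_k/z\to A_0'(0)=1$ uniformly there. For $k$ large, the relation $f^k\circ\varphi_k=\varphi\circ f^k$ then extends $W_k$ meromorphically near $\overline\Delta$, with poles at most on $\{z=0\}$. As $W_k$ is holomorphic at the origin, it has no pole. Put $\eps_k=\sup_\Delta|\varphi_k-\id|>0$. We have
\begin{align*}
t\,(Z_{k+1}-z)&=(Z_k-z)\circ f,\\
Z_{k+1}^r\,(W_{k+1}-w)&=(W_k-w)\circ f-\left(P(Z_{k+1})-P(z)\right)-\left(Z_{k+1}^r-z^r\right)w.
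\end{align*}
On $\{|z|=\delta\}$, $|Z_{k+1}|$ is bounded from below. By the maximum principle, there is $C$ such that, for $k$ large,
\begin{equation}\label{contraction}
\eps_{k+1}\leq C\sup_{f(\overline\Delta)}|\varphi_k-\id|.
\end{equation}

By~\eqref{AJ}, the coefficient of $z^p$ in $J_k$ is $t^{kp}(b-rka\,J_0(0))$, where $b$ is a constant and $J_0(0)\neq0$. If $\eps_k=O(|t|^{kp})$ along a subsequence, Cauchy's estimates show that this coefficient is $O(|t|^{kp})$ along it, which is false. Hence
\begin{equation}\label{lower}
\eps_k/|t|^{kp}\to\infty.
\end{equation}
On the other hand, each coefficient of $A_k-z$ and of $\wh w\circ A_k-\wh w$ is $O(|t|^{kp})$. So every limit of the normal family $(\varphi_k-\id)/\eps_k$ vanishes on $\wh C$, and is therefore zero. Now~\eqref{contraction} gives $\eps_{k+1}=o(\eps_k)$. This contradicts~\eqref{lower} and proves the claim.

Thus the homomorphism $\varphi\mapsto A_0'(0)$ is injective. Since $A_1'(0)=A_0'(0)$, we get $\varphi_1=\varphi$, that is, $\varphi$ commutes with $f$. Evaluating the second formula of~\eqref{AJ} at $z=0$ with $k=1$, we find $A_0'(0)^r=1$. So there are at most $r$ such germs.
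\end{proof}

For the remaining surfaces we use the classification. A superattracting Kato surface is either an Inoue--Hirzebruch surface, which has no nonzero vector field~\cite{DO}, or an intermediate surface. The latter is given by a germ in Favre's normal form
\begin{equation}\label{normalform}
f_s(z,w)=\left(z^p,\lambda z^qw+Q(z)+sz^{pq/(p-1)}\right),
\end{equation}
where $p\geq2$, $Q$ is a normalized polynomial of degree at most $q$, and $s=0$ unless $\lambda=1$ and $p-1$ divides $q$. The last two conditions hold exactly when the surface has a nonzero vector field, which is then $\xi=z^{q/(p-1)}\partial_w$ up to a constant. The iterates of $f_0$ are again in normal form, with last parameter zero. For all this, see~\cite{Fav,DOT} and~\cite[Sections~4 and~5]{OT}. A surface comes from only finitely many conjugacy classes of germs~\cite{Dlo}, and each class contains only finitely many normal forms~\cite{Fav}.

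\begin{proof}[End of proof of Theorem~\ref{main}]
Let $X$ be an Enoki surface with $P\neq0$. By Proposition~\ref{Enoki}, $\A$ is countable, so (1) holds. In the situation of (2), a power of the second deck transformation equals a nonzero power of $\gamma$ in $\A$. We conclude as in Proposition~\ref{twists} that (2) holds, and hence (3).

Let $P=0$. The field $w\partial_w$ descends to $X$, so (1) fails. The universal cover is a toric surface which does not depend on $t$ (this is the parabolic case of~\cite{IOPR}). The surface $X$ contains exactly one elliptic curve, namely $\C^*/t^\Z$, and commensurable surfaces have isogenous elliptic curves. Varying $t$, we see that (3) fails, and hence so does (2).

It remains to show that (3) fails for a superattracting surface which does not satisfy (1). Passing to a finite cover, we may assume that its germ is $f=f_{s_0}$ as in~\eqref{normalform}, with $\lambda=1$, $p-1$ dividing $q$, and $df(0)=0$. The flow $\tau_s(z,w)=(z,w+sz^{q/(p-1)})$ of $\xi$ lies in $H^\circ$ and commutes with $f_0$, and $f\circ\tau_s=f_{s_0+s}$. As $X$ is compact, $\tau_s$ acts on all of $Y$ and commutes with $\gamma$.

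Fix $s\in\C$ and $\eps>0$, and let $y\in U$. The point $\rho(\gamma^ky)$ tends to $0$ exponentially fast. So for $k$ large, its images under the $\tau_{s'}$ with $|s'|\leq k|s|$ stay in $\eps B$, and $(\gamma\tau_s)^k(y)=\tau_{ks}(\gamma^ky)$ lies in $\rho^{-1}(\eps B)$. The same holds for every $y\in Y$, since $\gamma^ky\in U$ for $k$ large. Thus $Y$ is the direct limit of $(\rho^{-1}(\eps B),\gamma\tau_s)$. In other words, $Y$ is the universal cover of the surface with germ $f_{s_0+s}$.

The cover of degree $k$ of the surface with germ $f_s$ has germ $\tau_{ks}\circ f_0^k$. This is a normal form with last parameter $ks$. The finite covers of $X$ account for only countably many normal forms. So, for all but countably many $s$, the surface with germ $f_s$ is covered by $Y$ and is not commensurable with $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corHenon}]
The finite covers of $S_F$ are the surfaces $S_{F^a}$. By~\cite[Section~4]{Bac}, the germ of $F^a$ at $I^-$ has a normal form~\eqref{normalform} with $\lambda=(\Jac F/\deg F)^a\neq1$. So $S_F$ satisfies (1). Its tower is obtained by blowing up the base points of the maps $F^{-k}$, and the same holds for $F'$. A germ matching the two sequences therefore lifts to a biholomorphism between the ends. By Theorem~\ref{main}, $S_{F^a}\simeq S_{F'^b}$ for some $a,b\geq1$. Generalized H\'enon maps with biholomorphic Kato surfaces are polynomially conjugate by~\cite[Theorem~1.1]{Bac}, and we apply this to $F^a$ and $F'^b$.
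\end{proof}

\end{document}
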